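\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\bR}{\mathbb R}\newcommand{\bC}{\mathbb C}\newcommand{\bH}{\mathbb H}
\newcommand{\Cl}{\mathrm{Cl}}\newcommand{\Spin}{\mathrm{Spin}}\newcommand{\vol}{\mathrm{vol}}
\newcommand{\so}{\mathfrak{so}}\newcommand{\gk}{\mathfrak k}
\newcommand{\cP}{\mathcal P}\newcommand{\cE}{\mathcal E}\newcommand{\cA}{\mathcal A}
\newcommand{\hn}{\widehat\nabla}\newcommand{\bn}{\bar n}\newcommand{\bu}{\bar u}
\begin{document}
\title[Half-supersymmetric backgrounds]{Half-supersymmetric backgrounds\\ of eleven-dimensional supergravity\\ of cohomogeneity at least four}
\author{Claude}
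\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} Let $(M,g,F)$ be a background of eleven-dimensional supergravity with exactly $16$ Killing spinors and let $\gk=\gk_0+\gk_1$ be its Killing superalgebra. No assumption is made on the isometries, on the flux or on the projections satisfied by the spinors. We prove that the generic orbits of $\gk_0$ have dimension $1$, $3$ or at least $6$, and we determine locally all backgrounds for which this dimension is at most $7$. They form seven explicit families: pp-waves, membranes, five-branes on three Lorentzian Lie groups, membrane--five-brane bound states, hyperk\"ahler products, and two families governed by an anti-self-dual Maxwell field on $\bR^4$. Every other background with at least $16$ Killing spinors has cohomogeneity at most three. The proof rests on the fact that the Killing spinors span a module over the even Clifford algebra of the normal space to the orbits.

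\tableofcontents

\section*{Introduction}
The supersymmetric solutions of eleven-dimensional supergravity \cite{CJS} are organized by Lie superalgebras. The Killing spinors of a background $(M,g,F)$ generate its Killing superalgebra $\gk=\gk_0+\gk_1$ (see \cite{FMP,FS}). The basic examples are superizations of Lorentzian symmetric spaces. One of them, attached to a Cahen--Wallach space \cite{FP}, led Santi to study superizations by Clifford theory in \cite{S}, which is the starting point of this paper.

The classification of backgrounds depends strongly on $N=\dim\gk_1\le32$. If $N>16$, then $\gk_0$ is locally transitive \cite{FH} and the problem becomes algebraic \cite{FS}. If $N\ge30$, the background is locally maximally supersymmetric \cite{GGP}; see \cite{DGS} for recent progress.

The borderline case $N=16$ is of a different nature. It contains the elementary branes of M-theory, homogeneity fails, and the solutions depend on free functions. The classifications known to us start from an ansatz. Either the projections satisfied by the spinors are prescribed \cite{MC1,MC2}, or a large isometry group is \cite{LLM,DEGK,CM}. This leaves open whether the familiar branes are the only solutions of their kind.
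\medskip

This paper studies the case $N=16$ without an ansatz. Let $r$ be the dimension of the generic orbits of $\gk_0$. Theorem \ref{main} shows that $r$ is $1$, $3$ or at least $6$, and gives the complete local classification for $r\le7$. The result can be read as a description of the equality case of the homogeneity theorem: apart from seven explicit families, $16$ Killing spinors force cohomogeneity at most three. The number three cannot be lowered, because the Toda geometries of \cite{LLM} have $r=8$. We do not classify the backgrounds with $r\ge8$.

Many solutions in the list are known, and the main point is that there are no others. Families (I) and (II) are the waves of \cite{Hu} and the membranes of \cite{DS}. The members of (III) and (IV) with flat orbits are the five-branes of \cite{Gu}, their light-like deformations \cite{AOR} and the dyonic membranes of \cite{ILPT}. Those with orbits $AdS_3\times S^3$ fall under the classification of \cite{CM}. Family (VI) is the uplift of solutions of five-dimensional supergravity found in \cite{G5}. Families (III) and (VII) contain plane waves with extra supersymmetry of the type studied in \cite{CLP,GH}. We have not found in the literature the general five-brane with Cahen--Wallach orbits in (III), or the general member of (VII).
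\medskip

Section \ref{s1} pushes the dimension count of \cite{FH} to its equality case. The Killing spinors then span a module over the even Clifford algebra of the normal space, and one linear condition on the flux follows. Section \ref{s2} gives normal forms for these modules. One of them is the graph of a self-dual $3$-form, familiar from the five-brane equations of \cite{HSW}. Sections \ref{s3}, \ref{s4} and \ref{s5} solve the linear condition and integrate the Killing spinor equation for $r\le3$, $r=6$ and $r=7$ respectively.

\section{Preliminaries}\label{s1}
\subsection{Backgrounds and Killing superalgebras}
Let $V=\bR^{1,10}$ have mostly plus signature and Clifford relation $v\cdot v=\langle v,v\rangle$. We identify forms, multivectors and Clifford elements, and write $e_{ij}=e_ie_j$. Thus
\[
v\alpha=v\wedge\alpha+\iota_v\alpha,\qquad \alpha v=(-1)^p(v\wedge\alpha-\iota_v\alpha)\qquad(\alpha\in\Lambda^pV).
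\]
The skew endomorphism $Y\mapsto\langle c,Y\rangle b-\langle b,Y\rangle c$ acts on spinors as $\frac12b\wedge c$. Norms of forms are such that $|e_{i_1\dots i_p}|=1$ for orthonormal spacelike vectors.

The real spin module $S$ has dimension $32$ and carries a symplectic form with $(\alpha s,t)=(-1)^{p(p+1)/2}(s,\alpha t)$. The {\bf Dirac current} is defined by $\langle\kappa(s,t),v\rangle=(s,vt)$. If $s\ne0$, then $\kappa(s,s)$ is non-zero and causal. If $n\neq0$ is null, then $\ker n\subset S$ has dimension $16$, and $(s,ns)=0$ if and only if $ns=0$.

A {\bf background} is a Lorentzian spin $11$-manifold $(M,g)$ with a closed $4$-form $F$, satisfying the Maxwell and Einstein equations in the conventions of \cite{GP}. Its {\bf Killing spinors} are the parallel spinors of
\[
D_X=\nabla_X-\beta_X,\qquad \beta_X=\tfrac1{24}(XF-3FX)=-\tfrac1{12}X\wedge F+\tfrac16\iota_XF .
\]
Their Dirac currents are Killing fields preserving $F$. Together with the spinorial Lie derivative, $\kappa$ defines the Killing superalgebra \cite{GP,FMP}.

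\begin{definition}
A background is {\bf half-supersymmetric} if it is given with a $16$-dimensional space $\gk_1$ of Killing spinors which is preserved by $\gk_0=\kappa(\gk_1,\gk_1)$.
\end{definition}
Every background with exactly $16$ Killing spinors is half-supersymmetric. The next lemma is used for the converse part of the classification.

\begin{lemma}\label{field}
Let $F$ be closed. If the Dirac currents of the $D$-parallel spinors span at least four dimensions at each point, then $(M,g,F)$ is a background.
\end{lemma}
\begin{proof}
By the differential identities of \cite{GP}, the $8$-form $d{*F}+\frac12F\wedge F$ has zero contraction with every Dirac current. Hence it vanishes. Let $\mathrm{Ein}$ be the difference of the two sides of the Einstein equation for the Ricci tensor. By the integrability identity of \cite{GP}, the vector $\mathrm{Ein}(X)$ annihilates every $D$-parallel spinor. If it were non-zero, it would be null and all Dirac currents would be proportional to it.
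\end{proof}

\subsection{Subspaces of half dimension}
Let $S'\subset S$ have dimension $16$. Let $W$ be the span of $\kappa(S',S')$ and put $U=W^\perp$. We call $r=\dim W$ the {\bf rank} of $S'$. A Clifford element $\alpha$ {\bf vanishes on} $S'$ if $(s,\alpha t)=0$ for all $s,t\in S'$. A vector vanishes on $S'$ exactly when it lies in $U$. Let $\cP$ be the algebra of endomorphisms of $S$ which preserve $S'$.

\begin{lemma}\label{module}
Either $S'=\ker n$ and $W=\bR n$ for a null vector $n$, or $U$ is Euclidean. In the second case, for every non-zero $v\in U$,
\[
S'^\perp=vS',\qquad \Cl^0(U)\subset\cP,\qquad \alpha\text{ vanishes on }S'\iff v\alpha\in\cP .
\]
\end{lemma}
\begin{proof}
The space $U$ contains no timelike vector. If it contains a null vector $n$, then $S'\subset\ker n$, and equality holds for dimensional reasons. Otherwise every non-zero $v\in U$ is invertible and $vS'\subset S'^\perp$. Both spaces have dimension $16$, and the assertions follow.
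\end{proof}

\subsection{The fundamental linear condition}
On a half-supersymmetric background the values of $\gk_1$ form a $D$-parallel subbundle $S'$, on which $D$ is flat. We work locally, where the rank is constant. Then $W$ is tangent to the orbits of $\gk_0$.

\begin{lemma}\label{fund}
For every section $v$ of $U$ and every vector $X$, the element
\[
\cE(v,X)=6\nabla_Xv-v\wedge X\wedge F+2\iota_v\iota_XF
\]
vanishes on $S'$.
\end{lemma}
\begin{proof}
Differentiate $(s,vt)=0$ for $s,t\in\gk_1$. Since $5$-forms are skew and $3$-forms are symmetric for $(\cdot,\cdot)$, we have
$(\beta_Xs,vt)+(s,v\beta_Xt)=(s,(-\frac16v\wedge X\wedge F+\frac13\iota_v\iota_XF)t)$.
\end{proof}

Suppose that $U$ is Euclidean. The local quotient by $\gk_0$ is a Riemannian manifold $(\overline M,\bar g)$ and $M\to\overline M$ is a submersion with horizontal space $U$. From now on $v,v'\in U$ and $w,w'\in W$, and $e_i$ is a $\gk_0$-invariant orthonormal frame of $U$. Put
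\[
B_vw=(\nabla_wv)^W,\qquad B_i=B_{e_i},\qquad f(v,v')=(\nabla_{v'}v)^W .
\]
The operator $B_v$ is symmetric. The tensor $f$ is skew, because $W$ is spanned by Killing fields. Components of $\nabla_Xv$ along $U$ vanish on $S'$ and are dropped from $\cE$.

The element $\cE$ depends linearly and $\Spin(U)$-equivariantly on $(F,B,f)$, and $S'$ is $\Spin(U)$-invariant. Hence \emph{the condition of Lemma \ref{fund} can be solved separately on each isotypic component, and there for one fixed non-zero vector of the irreducible module.}

Let $\hn$ be the connection which is the projection of $\nabla$ on $W$, and the pull-back of the Levi-Civita connection of $\overline M$ on $U$. If $f=0$, then locally $M=\overline M\times N$ and $g=\bar g+g_y$, with $y\in\overline M$ and $\mathcal L_vg_y=2B_v$. In this case $\hn_v=\mathcal L_v+B_v$ on $W$, and on spinors
\begin{equation}\label{split}
\nabla_v=\hn_v,\qquad \nabla_w=\hn_w-\tfrac12\sum e_iB_iw .
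\end{equation}
We also recall that the spin connection of $e^{2\psi}g_0$ is that of $g_0$ plus $\frac12v\wedge d\psi$.

\subsection{Aim of the paper}
Below, $dx^2$ and $dy^2$ are Euclidean metrics, $*$ is the Hodge operator of $dy^2$, and $[\cdot,\cdot]$ is the Clifford commutator. We write $\gamma_1$ and $\gamma_2$ for a Lorentzian and a Riemannian metric in dimension three, with volume forms $\vol_1$ and $\vol_2$.

\begin{theorem}\label{main}
Let $(M,g,F)$ be half-supersymmetric. Every point of a dense open subset has a neighbourhood on which the rank $r$ is constant and equal to $1$, $3$ or at least $6$. If $r\le7$, the neighbourhood is isomorphic to an open subset of one of the following backgrounds.
\begin{enumerate}
\item[(I)] $r=1$. Here $x\in\bR^9$, $\Theta(u)\in\Lambda^3\bR^9$, $H=H(u,x)$ and
\[
g=2du\,d\bu+H\,du^2+dx^2,\qquad F=du\wedge\Theta(u),\qquad\nabla_x^2H=-|\Theta|^2 .
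\]
\item[(II)] $r=3$. Here $\gamma_1$ is flat, $H>0$ is harmonic in $y\in\bR^8$ and
\[
g=H^{-2/3}\gamma_1+H^{1/3}dy^2,\qquad F=dH^{-1}\wedge\vol_1 .
\]
\item[(III)] $r=6$. Here $H>0$ is harmonic in $y\in\bR^5$ and
\begin{align*}
g&=H^{-1/3}\big(\gamma-\tfrac12|\omega|^2H^{-1}du^2\big)+H^{2/3}dy^2,\\
F&=*dH+dy^5\wedge T+dH^{-1}\wedge du\wedge\omega .
\end{align*}
Either $\gamma=2du\,d\bu-\frac18|\eta|^2|x|^2du^2+dx^2$ and $T=du\wedge\eta$, where $\eta,\omega$ are constant $2$-forms of opposite duality in $x\in\bR^4$, possibly zero. Or $\gamma=\gamma_1+\gamma_2$ is $AdS_3\times S^3$ with unit radii, $T=2(\vol_1+\vol_2)$ and $\omega=0$.
\item[(IV)] $r=6$. Here $H>0$ is a function of $y\in\bR^5$ with $d(Y^{-1}{*dH})=0$ and
\begin{align*}
g&=\big(H(1+H)\big)^{1/3}\Big[Y^{4/3}\Big(\frac{\gamma_1}{H}+\frac{\gamma_2}{1+H}\Big)+Y^{-2/3}dy^2\Big],\\
F&=d\Big(\frac{Y^2(1+H)}{H}\Big)\wedge\vol_1-d\Big(\frac{Y^2H}{1+H}\Big)\wedge\vol_2+Y^{-1}{*dH}.
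\end{align*}
Either $Y=1$ and $\gamma_1,\gamma_2$ are flat, or $Y=y^5>0$ and $\gamma_1,\gamma_2$ are $AdS_3$ and $S^3$ with unit radii.
\item[(V)] $r=7$. The product of $\bR^{1,6}$ and a hyperk\"ahler $4$-manifold, with $F=0$.
\item[(VI)] $r=7$. Here $\omega$ is the K\"ahler form in $x\in\bC^3$, $A$ is a $1$-form in $y\in\bR^4$ with $dA$ anti-self-dual, and
\[
g=-(dt+A)^2+dx^2+dy^2,\qquad F=dA\wedge\omega .
\]
\item[(VII)] $r=7$. Here $x,y\in\bR^4$, $z\in\bR$ and
\begin{align*}
g&=2du\,(d\bu+A)+H\,du^2+dx^2+dz^2+dy^2,\\
F&=du\wedge\Big(dz\wedge(\alpha_0+\phi_++\phi_-)+\sum_{i=1}^4dy^i\wedge\alpha_i\Big),\\
H&=-\tfrac29|\phi_+|^2z^2-\Big(\tfrac1{18}|\phi_+|^2+\tfrac18\sum_{j=0}^4|\alpha_j|^2\Big)|x|^2 .
\end{align*}
The form $\phi_+$ is constant and self-dual in $y$, the form $\phi_-$ is closed and anti-self-dual in $y$, and $A$ is a $1$-form in $y$ with $dA=-\phi_--\frac13\phi_+$. The $\alpha_j$ are self-dual $2$-forms in $x$ whose coefficients depend only on $u$, and
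\begin{equation}\label{adhm}
\begin{gathered}
\dot\alpha_0=0,\qquad\dot\alpha_i=\tfrac14[\alpha_0,\alpha_i],\\
4\phi_+\otimes\alpha_0+3\sum_{1\le i<j\le4}(dy^i\wedge dy^j)_+\otimes[\alpha_i,\alpha_j]=0 ,
\end{gathered}
\end{equation}
where $(\cdot)_+$ is the self-dual part.
\end{enumerate}
Conversely, for a suitable orientation each of these is a background, and it has $16$ Killing spinors whose Dirac currents span a distribution of the stated rank.
\end{theorem}

The dense open set consists of the points near which the rank, and the type of $S'$ in Section \ref{s2}, are constant. The theorem is the union of Propositions \ref{nf5}, \ref{r1}, \ref{r3}, \ref{r6a}, \ref{r6b}, \ref{r7a} and \ref{r7b}.

\section{Normal forms in the spin module}\label{s2}
\subsection{Case $\dim U\ge5$}\label{s21}
Suppose that $U$ is Euclidean. Choose a five-dimensional subspace $U_5\subset U$ and put $W_6=U_5^\perp$. The involution $I=e_{12345}$ commutes with $U_5$ and anticommutes with $W_6$. Let $S_\pm$ be its eigenspaces. The commutant of $\Cl^0(U_5)\cong\bH(2)$ is $\Cl(W_6)\cong\bH(4)$. By Lemma \ref{module}, $\alpha$ vanishes on $S'$ if and only if $I\alpha\in\cP$.

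\begin{proposition}\label{nf5}
For a suitable orientation of $U_5$ we have $S'=(1+h)S_+$, where $h\in\Lambda^3W_6$ and $hS_-=0$. One of the following holds.
\begin{enumerate}
\item[i)] $h=0$, or $h=n\wedge\omega_1$ with $n$ null and $\omega_1$ an (anti-)self-dual $2$-form on the Euclidean $4$-space $n^\perp/n$ of $W_6$. The rank is $6$.
\item[ii)] $W_6=W_1\oplus W_2$, where $W_1$ is Lorentzian and $W_2$ Euclidean of dimension three, with volume forms $a,b$ such that $I=ab$. Moreover $S'$ is the $+1$-eigenspace of $Z=a\cos\theta+I\sin\theta$, with $0\le\theta<\pi/2$. The rank is $6$ if $\theta>0$ and $3$ if $\theta=0$.
\end{enumerate}
In particular the ranks $2$, $4$ and $5$ do not occur.
\end{proposition}
\begin{proof}
Suppose that $S'$ meets both $S_+$ and $S_-$. Then it is the sum of two irreducible $\Cl^0(U_5)$-modules. The group $\Spin(W_6)=\mathrm{SL}(2,\bH)$ is transitive on quaternionic lines, so $S'\cap S_+=S_+\cap\ker n$ for a null $n\in W_6$. Since $S'^\perp=IS'$, we get $S'=\ker n$, which is excluded.

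So we may assume that $S'$ is the graph of some $h\colon S_+\to S_-$ in $\Cl(W_6)$. Such an $h$ is the sum of a vector and a $3$-form, restricted to $S_+$. The condition $(S',IS')=0$ removes the vector. The $3$-forms with $hS_-=0$ are the skew-Hermitian forms on $\bH^2$. Their normal forms are $0$, $n\wedge\omega_1$ and $\frac t2(a+b)$ with $t>0$. In the last case $S'$ is the stated eigenspace, with $t=\cos\theta/(1+\sin\theta)$. Reversing the orientation of $U_5$ changes the sign of $\theta$.

The rank is $6$ for $h=0$. The orbit of a null $h$ has $0$ in its closure, so the rank is $6$ there too.

In case ii) we have $a^2=1=-b^2$ and $ab=-ba$, and
\[
\Cl(W_6)=\Cl^0(W_1)\otimes\Cl^0(W_2)\otimes\langle1,a,b,I\rangle .
\]
The first two factors lie in $\cP$. Put $Z'=-a\sin\theta+I\cos\theta$. Then $b=-Z'Z$, and $Z'$ maps $S'$ to a complement. On $S'$,
\begin{equation}\label{borel}
x_aa+x_II+x_bb=(x_a\cos\theta+x_I\sin\theta)-(x_a\sin\theta-x_I\cos\theta+x_b)Z' .
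\end{equation}
Thus $b,I\notin\cP$, and $a\in\cP$ only if $\theta=0$. Finally $Iw=-(wa)b$ for $w\in W_1$ and $Iw=(wb)a$ for $w\in W_2$. This gives the rank.
\end{proof}

\subsection{Case $\dim U=4$}\label{s22}
Now put $I=e_{1234}$, with eigenspaces $S_\pm$. Then $S_\pm\otimes\bC=\Sigma_\pm\otimes\Sigma$. Here $\Sigma_\pm$ are the half-spin modules of $U$, and $\Sigma=\bC^8$ is the spin module of $W=\bR^{1,6}$, which is quaternionic. A vector $w$ acts on $\Sigma_\pm\otimes\Sigma$ as $\pm w$.

The module $\Sigma$ has an invariant symmetric form $q$ for which vectors are skew. By Lemma \ref{module},
\[
S'\otimes\bC=\Sigma_+\otimes L^\perp\ \oplus\ \Sigma_-\otimes L
\]
for a quaternionic subspace $L\subset\Sigma$. We orient $U$ so that $\dim_\bC L\le4$.

Define the skew map $k\colon\Sigma\times\Sigma\to W\otimes\bC$ by $\langle k(s,t),w\rangle=q(s,wt)$. We use three standard facts on spinors in dimension seven:
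\begin{itemize}
\item if $q(s,s)\ne0$, then $k(s,\cdot)$ has kernel $\bC s$;
\item if $s\ne0$ and $q(s,s)=0$, then $k(s,\cdot)$ has rank $4$;
\item $k(s,t)s=\pm(q(s,s)t-q(s,t)s)$.
\end{itemize}

\begin{proposition}\label{nf4}
The subspaces of this form which have rank $7$ are the following.
\begin{enumerate}
\item[i)] $L=0$.
\item[ii)] {\bf Timelike type.} $W=\bR e_0\oplus\bC^3$ with $e_0^2=-1$, and $L=\Lambda^0\oplus\Lambda^3$ in $\Sigma=\Lambda^*\bC^3$. For a suitable sign of the K\"ahler form $\omega$, we have $\omega=e_0$ on $L^\perp$ and $\omega=-3e_0$ on $L$.
\item[iii)] {\bf Null type.} $W=\langle n,\bn\rangle\oplus E\oplus\bR z$, with $n,\bn$ null, $\langle n,\bn\rangle=1$ and $E=\bR^4$. If $\Sigma^\pm$ are the eigenspaces of $\vol_E$, then $L=\Sigma^+\cap\ker n$ and $L^\perp=\ker n\oplus(\Sigma^-\cap\ker\bn)$.
\end{enumerate}
The null type lies in the closure of the timelike type.
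\end{proposition}
\begin{proof}
If the rank is at most $6$, then $S'$ is a module over a larger even Clifford algebra, and so $\dim L=4$. Conversely, the subspaces with $\dim L=4$ form a connected Grassmannian of real dimension $16$. For each unit spacelike $z\in W$, Proposition \ref{nf5} applied to $U\oplus\bR z$ gives a $10$-dimensional family of them. These have rank $6$ and determine $\pm z$. As $z$ varies they fill an open set. By analyticity the rank is at most $6$ on the whole Grassmannian.

Let $\dim L=2$. The line $k(L,L)$ is spanned by a causal Dirac current, and it preserves $L$ by the third fact above. Suppose that it is timelike. Then $L$ is spanned by a half-spinor of $\Spin(6)=\mathrm{SU}(4)$ and its conjugate, which gives ii). Suppose that it is spanned by a null vector $n$. Then $nL=0$, and $\Spin(5)$ is transitive on the quaternionic lines of $\ker n$, which gives iii). The null type is a proper analytic subset of $\bH P^3$.
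\end{proof}

\section{Backgrounds of rank one and three}\label{s3}
\subsection{Waves}
The next lemma is also used in Section \ref{s5}.

\begin{lemma}\label{wave}
Suppose that $F=n\wedge\Theta$ for a null vector field $n$, and that $S'\cap\ker n$ has constant dimension at least $12$. Then $n$ can be rescaled to be parallel, and locally
\[
g=2du\,(d\bu+\cA)+dx^2,\qquad F=du\wedge\Theta,\qquad n=\partial_{\bu},
\]
where $x\in\bR^9$, and $\cA$ and $\Theta$ are forms in $(u,x)$.
\end{lemma}
\begin{proof}
Each $\beta_X$ preserves $\ker n$, and annihilates it if $X\perp n$. For a section $s$ of $S'\cap\ker n$ we get $(\nabla_Xn)s=-nD_Xs\in nS'$. Since $\dim nS'\le4$, the vector $\nabla_Xn$ is not invertible. It is orthogonal to $n$, hence proportional to $n$. So $S'\cap\ker n$ is $D$-parallel.

The current of a Killing spinor in this subbundle is a recurrent null Killing field, hence parallel. These spinors are $\nabla$-parallel along the fronts, that is, the leaves of $n^\perp$. A non-zero element of $\so(9)$ annihilates at most eight spinors, so the fronts are flat modulo $n$. Take Brinkmann coordinates which are Euclidean on each front.
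\end{proof}

Write $d\cA=\Phi+\Pi\wedge du$ with $\Phi\in\Lambda^2\bR^9$ and $\Pi\in\bR^9$. Use the frame $n$, $\bn=\partial_u-\cA_u\partial_{\bu}$, $e_j=\partial_j-\cA_j\partial_{\bu}$. Koszul's formula gives, on spinors independent of $\bu$,
\[
\nabla_{e_j}=\partial_j-\tfrac14n\,\iota_j\Phi,\qquad\nabla_{\bn}=\partial_u-\tfrac14\Phi+\tfrac12n\Pi .
\]
Let $\Delta=\ker\bn$, the spin module of $\bR^9$. For a spinor $\chi+n\xi$ with $\chi,\xi\in\Delta$, the Killing spinor equation says that $\chi,\xi$ are independent of $\bu$ and
\begin{equation}\label{kse}
\partial_j\chi=0,\quad\partial_u\chi=K\chi,\quad\partial_j\xi=\Lambda_j\chi,\quad\partial_u\xi=K'\xi-\tfrac12\Pi\chi,
\end{equation}
where
\[
K=\tfrac14\Phi+\tfrac1{12}\Theta,\qquad K'=\tfrac14(\Phi-\Theta),\qquad\Lambda_j=\tfrac14\iota_j\Phi-\tfrac1{24}(e_j\Theta+3\Theta e_j).
\]

\subsection{Rank one}
\begin{proposition}\label{r1}
The backgrounds of rank one are those of {\rm(I)}.
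\end{proposition}
\begin{proof}
By Lemma \ref{module} and Proposition \ref{nf5}, $S'=\ker n$ and $U=n^\perp$. Forms of degrees $0$, $1$ and $4$ on $\bR^9$ act independently on $\Delta$. So Lemma \ref{fund} implies that $\iota_n(v\wedge X\wedge F)$ and $\iota_n\iota_v\iota_XF$ vanish on $n^\perp/n$ for all $v\perp n$. Taking first $X\perp n$ and then $X=\bn$ gives $F=n\wedge\Theta$.

By \eqref{kse} with $\chi=0$, there are $16$ Killing spinors in $\ker n$ exactly when $K'$ is independent of $x$. Since $\Lambda^2$ and $\Lambda^3$ act independently on $\Delta$, this means that $\Phi$ and $\Theta$ depend only on $u$. A $u$-dependent rotation removes $\Phi$, and a shift of $\bu$ gives $\cA=\frac12H\,du$. The field equations reduce to $\nabla^2_xH=-|\Theta|^2$.
\end{proof}

\subsection{Rank three}
\begin{proposition}\label{r3}
The backgrounds of rank three are those of {\rm(II)}.
\end{proposition}
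\begin{proof}
By Proposition \ref{nf5}, $S'$ is the $+1$-eigenspace of $a=\vol_W$. It is the tensor product of a half-spin module of $U=\bR^8$ and the spin module of $W$, and $(\cdot,\cdot)$ is non-degenerate on it. We treat the components of $F$ by their degree along $U$.

\emph{Degree four.} $\cE(v,v')$ acts on $S'$ as the $2$-form $\iota_v\iota_{v'}(2F\pm*F)$. So $F=0$.

\emph{Degree three.} For $F=\phi\wedge\zeta$ with $\zeta\in W$, the part of $\cE(v,w)$ of degree two along $U$ is $-2\langle\zeta,w\rangle\iota_v\phi$. So $F=0$.

\emph{Degree two.} For $F=\phi\wedge G$ with $G\neq0$, the $4$-form $v\wedge v'\wedge\phi$ in $\cE(v,v')$ must annihilate a half-spin module for all $v,v'$. Hence $\phi=0$, and then $f=0$.

\emph{Degree one.} For $F=m\wedge a$, the condition on $\cE(v,w)$ is $B_v=\frac13m(v)$.

By \eqref{split}, on $S'$ we now have
\[
D_w=\hn_w,\qquad D_v=\hn_v+\tfrac1{12}v\wedge m-\tfrac16m(v).
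\]
This connection is flat if and only if the orbits are flat, $m=-d\log H$ for some function $H$, and $H^{-1/3}\bar g$ is flat. This gives the form (II). The field equations reduce to $\nabla^2H=0$, as in \cite{DS}.
\end{proof}

\section{Backgrounds of rank six}\label{s4}
We use the notation of Subsection \ref{s21}, with $U=U_5$ and $W=W_6$. The elements $J_i=Ie_i$ generate $\Cl^0(U)$ and commute with $\Cl(W)$. Since the rank is six, $Iw\in\cP$ implies $w=0$.

\subsection{The linear condition}
\begin{lemma}\label{lin6}
We have $f=0$ and $F=\sum e_i(\Theta_i+m_iI)$ with $\Theta_i\in\Lambda^3W$ and $m_i\in\bR$. Each triple $(\Theta,m,B)=(\Theta_i,m_i,B_i)$ satisfies, for all $w$,
\begin{equation}\label{abc}
\Theta-2mI\in\cP,\qquad\iota_w(I\Theta)\in\cP,\qquad6IBw-mw-2I\iota_w\Theta\in\cP .
\end{equation}
The last condition determines $B$ uniquely.
\end{lemma}
\begin{proof}
\emph{Scalar type.} If $F\in\Lambda^4W$, then $\cE(v,w)=-v(w\wedge F)$, so $w\wedge F\in\cP\cap IW=0$. Hence $F=0$.

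\emph{Bivector type.} Let $F=e_{12}G+e_{345}\zeta$ with $G\in\Lambda^2W$ and $\zeta\in W$. Then
\begin{gather*}
\cE(e_3,e_4)=-e_5(IG+2\zeta),\qquad\cE(e_1,w)=e_2(2\iota_wG-I\,w\wedge\zeta),\\
\cE(e_3,w)=e_{45}(I\,w\wedge G-2\langle\zeta,w\rangle).
\end{gather*}
So $\cP$ contains $IG+2\zeta$, $2\iota_wG-I\,w\wedge\zeta$ and $w\wedge G-2\langle\zeta,w\rangle I$.

For $h=0$ the first two give $\zeta=0$ and $G=0$. The same follows for null $h$, because the dimension of the solution space is upper semicontinuous and constant on orbits.

In case ii) of Proposition \ref{nf5}, decompose under $\so(W_1)\oplus\so(W_2)$ and use $a,b\notin\cP$, which implies $W\cap\cP=0$. The second condition removes $G\in W_1\wedge W_2$. The third, with $w\perp W_j$, removes $G\in\Lambda^2W_j$. The first then gives $\zeta=0$.

In all cases $\cE(v,v')=6f(v,v')$ now gives $f=0$.

\emph{Vector type.} For $F=e_1(\Theta+mI)$ we have
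\begin{gather*}
\cE(e_2,e_3)=e_{45}(I\Theta-2m),\qquad\cE(e_2,w)=e_{21}(w\wedge\Theta),\\
\cE(e_1,w)=6Bw-mIw-2\iota_w\Theta .
\end{gather*}
Since $I(w\wedge\Theta)=-\iota_w(I\Theta)$, this gives \eqref{abc}.
\end{proof}

Regard $m=\sum m_ie_i$ as a $1$-form on $\overline M$, and put $\Theta_v=\sum\langle v,e_i\rangle\Theta_i$. By \eqref{split},
\begin{align}
D_v&=\hn_v+\tfrac1{12}\sum(v\wedge e_i)(\Theta_i-2m_iI)-\tfrac1{12}\big(2\Theta_v-m(v)I\big),\label{Dv}\\
D_w&=\hn_w-\tfrac1{12}\sum J_i\Psi_i(w),\label{Dw}
\end{align}
where $\Psi(w)=I(6Bw+w\wedge\Theta-2\iota_w\Theta-mIw)$. By \eqref{abc}, $\Psi(w)\in\cP$.

\subsection{Case of zero or null $h$}
\begin{proposition}\label{r6a}
The backgrounds for which $h$ is zero or null are those of {\rm(III)}.
\end{proposition}
\begin{proof}
\emph{Step 1: the flux.} For $x\in\Cl(W)$ write $x_{\epsilon\epsilon'}\colon S_{\epsilon'}\to S_\epsilon$ for its blocks. Then $x\in\cP$ if and only if
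\begin{equation}\label{graph}
x_{-+}+x_{--}h-hx_{++}-hx_{+-}h=0 .
\end{equation}
In that case $x$ acts on $S'\cong S_+$ as $x_{++}+x_{+-}h$. Put $Q=2|\omega_1|^2n\otimes n$ if $h=n\wedge\omega_1$, and $Q=0$ if $h=0$. Then $hwh=-2Qw$ on $S_+$. We claim that the solutions of \eqref{abc} are
\begin{equation}\label{sol6}
\Theta=-4mh+T,\qquad B=-\tfrac16m+2mQ,
\end{equation}
where $TS_+=0$. If $h\neq0$, then in addition $T=n\wedge\eta$ with $\eta$ of duality opposite to $\omega_1$.

For $h=0$ this is immediate. Let $h\ne0$. The second condition of \eqref{abc} says that every contraction of $I\Theta$ commutes with $h$. The stabilizer of $h$ consists of the null rotations about $n$ and the centralizer of $\omega_1$ in $\so(4)$. Hence $I\Theta=n\wedge\alpha+\tau$, with $\alpha$ in this centralizer and $\tau\in\Lambda^3\bR^4$. The contractions of a non-zero $\tau$ project onto both ideals of $\so(4)$, so $\tau=0$. Thus $\Theta=\lambda h+T$, with $Th=hT=0$.

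By \eqref{graph}, the first condition of \eqref{abc} gives $\lambda=-4m$. The third becomes
\[
-6Bw-mw+2\lambda\,hwh-h(6Bw-mw)h=0\quad\text{on }S_+,
\]
and the stated $B$ solves it. This proves \eqref{sol6}.

\emph{Step 2: the connection.} On $S'\cong S_+$ the element $\Theta-2mI$ acts as $-2m$. The element $\Psi(w)$ acts as
\[
-\tfrac12(w\Theta+3\Theta w)+(6Bw-mw)h=-\tfrac32Tw=-3\iota_wT .
\]
Also $(2\Theta-mI)(s+hs)=-ms-7m\,hs$ for $s\in S_+$. By \eqref{Dv} and \eqref{Dw}, $D$ preserves $S'$ if and only if
\begin{equation}\label{dh}
\hn_wh=0,\qquad\hn_vh=-\tfrac12m(v)h .
\end{equation}
It is then given on $S_+$ by
\[
D_v=\hn_v-\tfrac16v\wedge m+\tfrac1{12}m(v),\qquad D_w=\hn_w+\tfrac14\sum J_i\,\iota_wT_i .
\]

\emph{Step 3: curvature on $U\times U$.} The $B_v$ commute, so there is no component in $\so(W)$. The scalar component gives $m=d\log H$ for some function $H$. The component in $\so(U)$ gives $\bar g=H^{2/3}dy^2$. We take $e_i=H^{-1/3}\partial_{y^i}$.

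As covariant tensors, \eqref{sol6} and \eqref{dh} give
\[
\mathcal L_vh=-m(v)h,\qquad\mathcal L_vQ=-\tfrac43m(v)Q,\qquad\mathcal L_vg_y=m(v)\big(-\tfrac13g_y+4Q\big).
\]
So $h=H^{-1}h_0$, $Q=H^{-4/3}Q_0$ and $g_y=H^{-1/3}(\gamma-4H^{-1}Q_0)$, where $h_0$, $Q_0$ and $\gamma$ are tensors on $N$.

\emph{Step 4: curvature on $W\times W$.} We use the following remark. If $X\colon W\to\Lambda^3W$ is linear and $\iota_{w'}X(w)=\iota_wX(w')$, then $X=0$. Indeed, the tensor is symmetric in its first two arguments and skew in its last three.

The coefficient of $J_iJ_j$ in the curvature is a multiple of $X(w)w'-X(w')w$, where $X(w)=T_iwT_j-T_jwT_i$. This $X(w)$ is a $3$-form annihilating $S_+$, so the remark gives $X=0$. View the $T_i$ as symmetric complex $4\times4$ matrices, which have even rank, and $w$ as a skew matrix. Taking $w=s\wedge t$ gives $(T_is)(T_jt)=(T_it)(T_js)$ in $\mathrm{Sym}^2\bC^4$. By unique factorization, the $T_i$ are proportional to one another.

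The coefficient of $J_i$ gives $\hn_wT_i=0$, by the same remark. We can therefore write $\sum J_iT_i=J\,T'$, with $J^2=1$ and $T'$ parallel along the orbit. The remaining component says that the orbit has curvature $-\frac1{16}[\iota_wT',\iota_{w'}T']$. So the orbit is locally symmetric and is determined by $T'$. It is a Lie group with a bi-invariant metric and Cartan $3$-form $\pm T'$. The three normal forms of $T'$ give $\bR^{1,5}$, the Cahen--Wallach space in (III), and $AdS_3\times S^3$ with equal radii (compare \cite{CFS,GMR}). In the last case $h=0$.

\emph{Step 5: mixed curvature.} Each $B_v$ is parallel along the orbits, so the mixed curvature of $\hn$ vanishes. The remaining condition is $\hn_v(\iota_wT_i)=0$ whenever $[v,w]=0$. By \eqref{sol6} this is $\mathcal L_vT_i=-\frac13m(v)T_i$. After a rotation of $y$ we get $\sum e_i\wedge T_i=dy^5\wedge T$, with $T$ a form on $N$.

In Brinkmann coordinates the parallel form $h_0$ is $\frac14du\wedge\omega$ with $\omega$ constant, and $4Q_0=\frac12|\omega|^2du^2$. A constant multiple of $du^2$ in $\gamma$ is absorbed by a shift of $\bu$. The radius of $AdS_3\times S^3$ is normalized by rescaling $H$ and $y$. This gives (III), and $dF=0$ is equivalent to $\nabla^2H=0$.

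Conversely, for these data $D$ preserves $S'$ and all components of its curvature on $S'$ vanish. Lemma \ref{field} gives the field equations.
\end{proof}

\subsection{Case of non-degenerate $h$}
\begin{proposition}\label{r6b}
The backgrounds of type {\rm ii)} in Proposition \ref{nf5}, with $\theta>0$, are those of {\rm(IV)}.
\end{proposition}
\begin{proof}
Since $I\notin\cP$, the $2$-forms in $\cP$ are those of $\Lambda^2W_1\oplus\Lambda^2W_2$. So the second condition of \eqref{abc} gives $\Theta=pa+p'b$. We look for $B$ equal to a scalar $b_j$ on $W_j$, which suffices by uniqueness. Then
\begin{align*}
\Psi(w)&=-(wa)(6b_1b-p'+2pI+ma)&&(w\in W_1),\\
\Psi(w)&=(wb)(6b_2a+p-2p'I+mb)&&(w\in W_2).
\end{align*}
By \eqref{borel}, the conditions \eqref{abc} become
\begin{equation}\label{pq}
\begin{gathered}
p'=-p\sin\theta-2m\cos\theta,\qquad6b_1=2p\cos\theta-m\sin\theta,\\
6b_2\sin\theta=-m-2p'\cos\theta .
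\end{gathered}
\end{equation}
Restoring the index $i$, we regard $p,p',m,b_1,b_2$ as $1$-forms on $\overline M$. Put
\[
\mu=p\sin\theta+m\cos\theta,\qquad\nu=p\cos\theta-2m\sin\theta .
\]
By \eqref{borel}, on $S'$ the element $\Theta-2mI$ acts as $\nu$, and $2\Theta-mI$ acts as $6b_1+3m\cos\theta\,Z'$. For $w=w_1+w_2$ with $w_j\in W_j$,
\begin{equation}\label{Dw2}
D_w=\hn_w+\tfrac14\Big(\sum\mu_iJ_i\Big)\Big(w_1a-\frac{w_2b}{\sin\theta}\Big).
\end{equation}
Hence $D$ preserves $S'$ if and only if $W_1$ and $W_2$ are $\hn$-parallel and
\[
d\theta=\tfrac12m\cos\theta .
\]
Then \eqref{pq} gives $b_2-b_1=\cot\theta\,d\theta$. So $g_y=\ell^2(\gamma_1+\sin^2\theta\,\gamma_2)$ with $d\log\ell=b_1$.

In a spinor frame which rotates with $\theta$, we have $D_v=\hn_v+\frac1{12}v\wedge\nu-\frac12b_1(v)$. Moreover $\nu=3\,d\log(\ell\cos\theta)$. So the curvature on $U\times U$ vanishes if and only if $\bar g=(\ell\cos\theta)^{-1}dy^2$. Take the $e_i$ along the $\partial_{y^i}$.

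By \eqref{Dw2}, the mixed curvature vanishes if and only if $c_i=\ell\mu_i$ are constants. The curvature on $W\times W$ then vanishes if and only if $\gamma_1$ and $\gamma_2$ have constant curvatures $-|c|^2/4$ and $|c|^2/4$.

Put $Y=\ell^{3/2}\sin\theta\,(\cos\theta)^{-1/2}$. By \eqref{pq},
\[
d\log Y^2=3b_1+(2\cot\theta+\tan\theta)\,d\theta=\cot\theta\,\mu=Y^{-1}\sum c_i\,dy^i .
\]
So the constancy of the $c_i$ means that $Y$ is affine, with $|dY|=|c|/2$. After a rescaling and a Euclidean motion, $Y=1$ or $Y=y^5$.

We now have $m=2\,d\theta/\cos\theta$ and $\mu=2\tan\theta\,dY/Y$. These determine $p$ and $p'$, and
\[
p\,\ell^3=d\big(Y^2/\sin^2\theta\big),\qquad p'\ell^3\sin^3\theta=-d\big(Y^2\sin^2\theta\big).
\]
Also $\sum m_ie_iI=Y^{-1}{*d\tan^2\theta}$. With $H=\tan^2\theta$ this is (IV), and $dF=0$ is the stated equation for $H$. All the steps are equivalences, so the converse follows from Lemma \ref{field}.
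\end{proof}

\section{Backgrounds of rank seven}\label{s5}
We use the notation of Subsection \ref{s22}. Let $x\in\Cl(W)$. Then $e_ix$ vanishes on $S'$ if and only if $x\in\cP$. Also $e_{ij}x$ vanishes on $S'$ if and only if $x$ does. This means that the bilinear forms which $x$ induces through $q$ on $L^\perp$ and on $L$ are zero.

\subsection{The linear condition}
\begin{lemma}\label{lin7}
\begin{enumerate}
\item[i)] If $L=0$, then $F$, $B$ and $f$ vanish.
\item[ii)] In the timelike type, $F=\phi\wedge\omega$, $B=0$ and $f=\frac12\phi\otimes e_0$, where $\phi\in\Lambda^2U$ and $\phi S_+=0$.
\item[iii)] In the null type, $F=n\wedge\Theta$ with
\[
\Theta=z\wedge(\alpha_0+\phi_++\phi_-)+\sum e_i\wedge\alpha_i .
\]
Here $\phi_\pm\in\Lambda^2U$ annihilate $S_\mp$, and the $\alpha_j\in\Lambda^2E$ annihilate $\Sigma^-$.
\end{enumerate}
\end{lemma}
\begin{proof}
For the three isotypic types we have the following formulas. If $F=F_0+mI$ with $F_0\in\Lambda^4W$, then
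\begin{equation}\label{E0}
\cE(e_1,e_2)=-e_{12}(F_0-2mI),\qquad\cE(v,w)=-v(w\wedge F_0).
\end{equation}
If $F=e_1\Theta_1+e_{234}\zeta$ with $\Theta_1\in\Lambda^3W$ and $\zeta\in W$, then
\begin{equation}\label{E1}
\begin{gathered}
\cE(e_2,e_3)=e_4(I\Theta_1-2\zeta),\qquad\cE(e_2,w)=-e_{12}\big(w\wedge\Theta_1-2\langle\zeta,w\rangle I\big),\\
\cE(e_1,w)=6B_1w+I\,w\wedge\zeta-2\iota_w\Theta_1 .
\end{gathered}
\end{equation}
If $F=(e_{12}+\sigma e_{34})G$ with $\sigma=\pm1$ and $G\in\Lambda^2W$, then
\begin{equation}\label{E2}
\cE(e_1,e_2)=6f(e_1,e_2)-(2+\sigma I)G,\qquad\cE(e_1,w)=e_2(\sigma I\,w\wedge G+2\iota_wG).
\end{equation}
The spaces $\bR\oplus\Lambda^4W$ and $W\oplus\Lambda^2W$ act faithfully on $\Sigma$, as the symmetric and the skew operators. Assertion i) follows at once. Assume now that $\dim L=2$.

\emph{Scalar type.} By \eqref{E0}, the operator $y=F_0-2m$ maps $L^\perp$ to $L$, the operator $y'=F_0+2m$ maps $L$ to $L^\perp$, and $wF_0+F_0w$ preserves $L$. The last condition reads
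\[
k(ys,t)+k(s,y't)=0\qquad(s\in L^\perp,\ t\in L).
\]
Since $k(L,L)$ is a line, $k(\cdot,y't)$ has rank at most $1$ on $L^\perp$, and so at most $3$ on $\Sigma$. Hence $y't=0$. Then $ys=0$, because $k$ is non-degenerate on $L$.

The symmetric operator $F_0$ thus acts as $2m$ on $L^\perp$ and as $-2m$ on $\Sigma/L^\perp\cong L^*$. It is traceless, so $m=0$. In the timelike type $\Sigma=L\oplus L^\perp$, and $F_0=0$. In the null type $F_0\in\mathrm{Sym}^2L$, that is, $F_0=n\wedge z\wedge\alpha_0$.

\emph{Vector type.} By \eqref{E1}, the operator $x=\Theta_1-2\zeta$ preserves $L^\perp$, and its transpose $x^t=\Theta_1+2\zeta$ preserves $L$. The second formula gives $k(s,xs)=0$ on $L^\perp$ and $k(s,x^ts)=0$ on $L$. A generic $s\in L^\perp$ is non-null, so $x$ is a scalar $\lambda$ on $L^\perp$. Likewise $x^t$ is a scalar $\lambda'$ on $L$. Taking skew parts shows that $\zeta$ vanishes on $S'$, so $\zeta=0$. The trace gives $\lambda'=-3\lambda$.

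The third formula now says that $B_1w-\frac13\lambda w$ vanishes on $L^\perp$, and that $B_1w-\lambda w$ vanishes on $L$. In the null type $L\subset L^\perp$, so $\lambda=\lambda'=0$. Hence $\Theta_1\in\mathrm{Sym}^2L$, that is, $\Theta_1=-n\wedge\alpha_1$.

In the timelike type no non-zero vector vanishes on $L^\perp$. Such a vector would map $L^\perp$ into $L$, so it would be null with its kernel inside $L^\perp$. But this kernel is an isotropic $4$-space and $q$ is non-degenerate on $L^\perp$. Therefore $B_1=\frac13\lambda$. The condition on $L$ gives $\lambda=0$, so $\Theta_1=0$ and $B_1=0$.

\emph{Bivector type.} The second formula of \eqref{E2}, on $S_-$, says that
\begin{equation}\label{G}
(Gw-c\,wG)L\subset L\quad\text{for all }w,
\end{equation}
where $c=\frac13$ if $\sigma=1$ and $c=3$ if $\sigma=-1$.

Consider first the null type. The boosts of $\langle n,\bn\rangle$ preserve $L$, so we treat the three boost weights separately. Let $\zeta\in E\oplus\bR z$.
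\begin{itemize}
\item If $G=\bn\zeta$, take $w=\zeta$. Then $(1+c)|\zeta|^2\bn L\subset L$, so $\zeta=0$.
\item If $G=G_0+\lambda\,n\wedge\bn$ with $G_0\in\Lambda^2(E\oplus\bR z)$, take $w=\bn$. Then $(1-c)G_0-(1+c)\lambda$ annihilates $L$. Since $G_0$ is skew-Hermitian on $\ker n$, we get $\lambda=0$ and $G_0L=0$, and $G_0$ maps $\ker n$ into $\Sigma^-$. Taking $w\in E$ shows that $G_0$ also annihilates $\Sigma^-\cap\ker n$. So $G_0=0$.
\item If $G=n\zeta$, take $w=\bn$. Then $\zeta L\subset L$, so $\zeta\in\bR z$.
\end{itemize}
Thus $G\in\bR\,n\wedge z$, and iii) is proved.

In the timelike type, by semicontinuity, the solutions of \eqref{G} form a space of dimension at most one. It is $\mathrm U(3)$-invariant, so $G\in\bR\omega$. The operator $\omega$ acts on $\Lambda^d\bC^3$ as $\pm i(3-2d)$. Taking $w\in\bC^3$ shows that $G\neq0$ requires $c=\frac13$, that is, $\sigma=1$. Finally
\begin{equation}\label{om}
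\omega=e_0\ \text{ on }S'\cap S_+,\qquad\omega=3e_0\ \text{ on }S'\cap S_- .
\end{equation}
So for $G=\omega$ the first formula of \eqref{E2} gives $f(e_1,e_2)=\frac12e_0$. This proves ii).
\end{proof}

\subsection{Case $L=0$ and timelike type}
\begin{proposition}\label{r7a}
The backgrounds with $L=0$ are those of {\rm(V)}. The backgrounds of timelike type are those of {\rm(VI)}.
\end{proposition}
\begin{proof}
If $L=0$, then $M$ is locally a metric product and $D=\nabla$. The curvature annihilates $S_+$ exactly when the orbits are flat and $\overline M$ is hyperk\"ahler.

In the timelike type, Lemma \ref{lin7} gives, on spinors,
\[
\nabla_v-\hn_v=\tfrac14(\iota_v\phi)e_0,\qquad\nabla_w-\hn_w=-\tfrac14\langle w,e_0\rangle\phi .
\]
We have $v\wedge\phi=\mp\iota_v\phi$ on $S_\pm$. So $\beta_v$ equals $\frac14(\iota_v\phi)\omega$ on $S_+$ and $\frac1{12}(\iota_v\phi)\omega$ on $S_-$. By \eqref{om}, $\beta_v=\nabla_v-\hn_v$ on $S'$.

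Next, $\beta_w=\frac1{24}\phi(w\omega-3\omega w)$ vanishes on $S_+$. On $S'\cap S_-$ it equals $\frac14\phi$ for $w=e_0$. For $w\in\bC^3$ it vanishes there, because $\omega=-e_0$ on $\Sigma_-\otimes L^\perp$. Hence $D=\hn$ on $S'$.

So $D$ preserves $S'$ and is flat on it exactly when $e_0$ and $\omega$ are $\hn$-parallel and $\hn$ is flat. Choose a $\hn$-parallel coframe. The only torsion of $\hn$ is $-[v,v']^W=\phi(v,v')e_0$. Hence ten of the $1$-forms are closed, and the form $\vartheta$ with $\vartheta(e_0)=1$ satisfies $d\vartheta=\phi$. Writing $\vartheta=dt+A$ gives (VI). The converse follows from Lemma \ref{field}.
\end{proof}

\subsection{Null type}
\begin{proposition}\label{r7b}
The backgrounds of null type are those of {\rm(VII)}.
\end{proposition}
\begin{proof}
\emph{Step 1: coordinates.} Here $\dim(S'\cap\ker n)=12$, so Lemma \ref{wave} applies. Let $\Delta_{\epsilon\epsilon'}\subset\Delta$ be the joint eigenspaces of $I$ and $\vol_E$. Choose the sign of $z$ so that it acts on $\Delta_{\epsilon\epsilon'}$ as $\epsilon\epsilon'$. Then $\chi+n\xi\in S'$ means
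\[
\chi\in\Delta_{+-},\qquad\xi\in\Delta':=\Delta_{++}\oplus\Delta_{+-}\oplus\Delta_{-+}.
\]
The stabilizer of $\Delta'$ in $\so(9)$ is $\so(U)\oplus\so(E)$. The Killing spinors in $\ker n$ are parallel along the fronts, so the splitting $U\oplus E\oplus\bR z$ is parallel on each front modulo $n$.

It follows that $\overline M$ is flat. We choose the Euclidean coordinates $(y,x,z)$ of the fronts so that $y$ is pulled back from $\overline M$. Then $U$ is spanned by the frame vectors $e_i$ in the directions $y^i$. Below, $e$ denotes a constant vector of $E$.

\emph{Step 2: invariance of $S'$.} By \eqref{kse}, $K'$ preserves $\Delta'$. So does $\Theta$, and hence $\Phi=\Phi^U+\Phi^E$ with $\Phi^U\in\Lambda^2U$ and $\Phi^E\in\Lambda^2E$. For $\chi\in\Delta_{+-}$ we have $\Theta\chi=-\phi_+\chi$ and $\Theta e_i\chi=-2(\iota_i\phi_-)\chi$. Therefore
\[
\Lambda_i\chi=\tfrac14\,\iota_i\big(\Phi^U+\tfrac13\phi_++\phi_-\big)\chi\in\Delta_{--}.
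\]
Thus $D$ preserves $S'$ exactly when, in addition, $\Phi^U=-\phi_--\frac13\phi_+$ and $\Pi$ has no component along $U$.

\emph{Step 3: spinors in $\ker n$.} Put $\hat\alpha=\sum e_i\alpha_i$. The operator $4K'-\Phi^E$ acts as
\[
\tfrac23\phi_+\ \text{on }\Delta_{+-},\qquad-\alpha_0-\tfrac43\phi_+-\hat\alpha\ \text{on }\Delta_{++},\qquad\alpha_0-\hat\alpha\ \text{on }\Delta_{-+}.
\]
Flatness for $\chi=0$ means that $K'|_{\Delta'}$ is constant on the fronts. So $\Phi^E$, $\phi_+$ and the $\alpha_j$ depend only on $u$. A $u$-dependent rotation of $x$ removes $\Phi^E$.

Now $\Phi^U+\Pi\wedge du$ is closed, and $\Pi$ has no component along $U$. Hence $\Phi^U$ depends only on $y$ and is closed, and $\Pi=\frac12\operatorname{grad}H$ for a function $H(u,x,z)$. In particular $\phi_+$ is constant. After a shift of $\bu$ we have $\cA=A+\frac12H\,du$.

\emph{Step 4: the remaining spinors.} On $\Delta_{+-}$,
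\[
K=-\tfrac16\phi_+,\qquad\Lambda_i=0,\qquad\Lambda_z=-\tfrac16\phi_+,\qquad\Lambda_e=-\tfrac1{24}(3\alpha_0+2\phi_++3\hat\alpha)e .
\]
These depend only on $u$. So the only integrability conditions left in \eqref{kse} are
\[
\big(\dot\Lambda_j+\Lambda_jK-K'\Lambda_j+\tfrac12\partial_j\Pi\big)\chi=0\qquad(\chi\in\Delta_{+-}).
\]
They are trivial in the directions of $U$.

In the direction $z$ we have $\Lambda_zK-K'\Lambda_z=\frac1{18}\phi_+^2=-\frac19|\phi_+|^2$. This gives $\partial_z\Pi=-\frac29|\phi_+|^2z$.

In a direction $e\in E$, the component in $\Delta_{-+}$ is
\[
\big(-\tfrac18\dot{\hat\alpha}+\tfrac1{32}[\alpha_0,\hat\alpha]\big)e\chi=0 ,
\]
which is $\dot\alpha_i=\frac14[\alpha_0,\alpha_i]$. The component in $\Delta_{++}$ is
\[
\Big(-\tfrac18\dot\alpha_0-\tfrac1{24}\phi_+\alpha_0-\tfrac1{72}\phi_+^2-\tfrac1{32}(\alpha_0^2+\hat\alpha^2)\Big)e\chi+\tfrac12(\partial_e\Pi)\chi=0 .
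\]
On $\Delta_{++}$ we have $\alpha_j^2=-2|\alpha_j|^2$ and $\hat\alpha^2=\sum\alpha_i^2+\sum_{i<j}e_{ij}[\alpha_i,\alpha_j]$. The part which is a triplet of $\Spin(U)$ is the algebraic equation in \eqref{adhm}. In the remaining part, $\dot\alpha_0$ contributes a skew endomorphism of $E$, while $\partial\Pi$ is symmetric. So $\dot\alpha_0=0$ and
\[
\partial_e\Pi=-\Big(\tfrac1{18}|\phi_+|^2+\tfrac18\sum|\alpha_j|^2\Big)e .
\]
Thus $H$ is as in (VII), up to terms affine in $(x,z)$. These are removed by a $u$-dependent translation and a shift of $\bu$.

Conversely, for the data of (VII) the form $F$ is closed and all the conditions above hold. Lemma \ref{field} gives the field equations.
\end{proof}

\subsection{Summary}
The proof of Theorem \ref{main} is complete. Combined with the homogeneity theorem \cite{FH}, it gives the following.

\begin{corollary}
Let $(M,g,F)$ be a background with at least $16$ Killing spinors. Near each point of a dense open subset, either it has eight pointwise independent Killing fields preserving $F$, or it belongs to one of the families {\rm(I)--(VII)}.
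\end{corollary}

The list also shows which Lorentzian spaces occur as orbits.

\begin{corollary}
If $1<r\le7$, the generic orbits of $\gk_0$ are locally symmetric. They are flat, or $AdS_3\times S^3$, or a Cahen--Wallach space of dimension six or seven, or the product of a six-dimensional Cahen--Wallach space and a line.
\end{corollary}

A member of the list which is not locally homogeneous has exactly $16$ Killing spinors, again by \cite{FH}. Lemmas \ref{module} and \ref{fund} remain valid for $r=8,9,10$. In these ranks the subspaces $S'$ have more moduli, and we leave their classification open.

\begin{thebibliography}{99}
\bibitem{AOR} M. Alishahiha, Y. Oz, J. G. Russo, \emph{Supergravity and light-like non-commutativity}, hep-th/0007215.
\bibitem{CFS} A. Chamseddine, J. Figueroa-O'Farrill, W. Sabra, \emph{Supergravity vacua and lorentzian Lie groups}, hep-th/0306278.
\bibitem{CM} A. Conti, N. T. Macpherson, \emph{$\mathcal N=(4,4)$ supersymmetric $AdS_3$ solutions in $d=11$}, arXiv:2408.17303.
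\bibitem{CJS} E. Cremmer, B. Julia, J. Scherk, \emph{Supergravity theory in 11 dimensions}, Phys. Lett. B {\bf76} (1978) 409--412.
\bibitem{CLP} M. Cveti\v c, H. L\"u, C. N. Pope, \emph{M-theory pp-waves, Penrose limits and supernumerary supersymmetries}, hep-th/0203229.
\bibitem{DEGK} E. D'Hoker, J. Estes, M. Gutperle, D. Krym, \emph{Exact half-BPS flux solutions in M-theory I: local solutions}, JHEP {\bf08} (2008) 028.
\bibitem{DGS} E. Di Bella, W. A. de Graaf, A. Santi, \emph{Some rigidity results for supergravity backgrounds in 11 dimensions}, arXiv:2603.19923.
\bibitem{DS} M. J. Duff, K. S. Stelle, \emph{Multi-membrane solutions of $D=11$ supergravity}, Phys. Lett. B {\bf253} (1991) 113--118.
\bibitem{FH} J. Figueroa-O'Farrill, N. Hustler, \emph{The homogeneity theorem for supergravity backgrounds}, arXiv:1208.0553.
\bibitem{FMP} J. Figueroa-O'Farrill, P. Meessen, S. Philip, \emph{Supersymmetry and homogeneity of M-theory backgrounds}, hep-th/0409170.
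\bibitem{FP} J. Figueroa-O'Farrill, G. Papadopoulos, \emph{Homogeneous fluxes, branes and a maximally supersymmetric solution of M-theory}, JHEP {\bf08} (2001) 036.
\bibitem{FS} J. Figueroa-O'Farrill, A. Santi, \emph{On the algebraic structure of Killing superalgebras}, arXiv:1608.05915.
\bibitem{G5} J. P. Gauntlett, J. B. Gutowski, C. M. Hull, S. Pakis, H. S. Reall, \emph{All supersymmetric solutions of minimal supergravity in five dimensions}, hep-th/0209114.
\bibitem{GH} J. P. Gauntlett, C. M. Hull, \emph{pp-waves in 11 dimensions with extra supersymmetry}, hep-th/0203255.
\bibitem{GP} J. P. Gauntlett, S. Pakis, \emph{The geometry of $D=11$ Killing spinors}, JHEP {\bf04} (2003) 039.
\bibitem{GGP} U. Gran, J. Gutowski, G. Papadopoulos, \emph{M-theory backgrounds with 30 Killing spinors are maximally supersymmetric}, JHEP {\bf03} (2010) 112.
\bibitem{GMR} J. B. Gutowski, D. Martelli, H. S. Reall, \emph{All supersymmetric solutions of minimal supergravity in six dimensions}, Class. Quantum Grav. {\bf20} (2003) 5049--5078.
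\bibitem{Gu} R. G\"uven, \emph{Black $p$-brane solutions of $D=11$ supergravity theory}, Phys. Lett. B {\bf276} (1992) 49--55.
\bibitem{HSW} P. S. Howe, E. Sezgin, P. C. West, \emph{Covariant field equations of the M-theory five-brane}, Phys. Lett. B {\bf399} (1997) 49--59.
\bibitem{Hu} C. M. Hull, \emph{Exact pp-wave solutions of eleven-dimensional supergravity}, Phys. Lett. B {\bf139} (1984) 39--41.
\bibitem{ILPT} J. M. Izquierdo, N. D. Lambert, G. Papadopoulos, P. K. Townsend, \emph{Dyonic membranes}, Nucl. Phys. B {\bf460} (1996) 560--578.
\bibitem{LLM} H. Lin, O. Lunin, J. Maldacena, \emph{Bubbling AdS space and 1/2 BPS geometries}, JHEP {\bf10} (2004) 025.
\bibitem{MC1} O. A. P. Mac Conamhna, \emph{Eight-manifolds with $G$-structure in eleven dimensional supergravity}, hep-th/0504028.
\bibitem{MC2} O. A. P. Mac Conamhna, \emph{The geometry of extended null supersymmetry in M-theory}, hep-th/0505230.
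\bibitem{S} A. Santi, \emph{Superizations of Cahen--Wallach symmetric spaces and spin representations of the Heisenberg algebra}, J. Geom. Phys. {\bf60} (2010) 295--325.
\end{thebibliography}
\end{document}
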